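\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{mathtools,amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\pk}{pk}
\DeclareMathOperator{\lpk}{lpk}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\vol}{vol}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title{Descent statistics on posets and mixed volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The surviving part of the Neggers--Stanley conjecture asserts that the
descent number has a unimodal distribution over the linear extensions of
any labeled poset. We prove this for all posets with a dominant chain,
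meaning that $r$ elements lie outside the chain and each of them is
incomparable with at least $10^{5}r^{8}$ elements of the chain. The order
on these $r$ elements and the labeling are arbitrary. The same proof gives
unimodality for the peak number and the left peak number, and gives
log-concavity under a further condition on the chain. The polynomials in
question need not be symmetric or real-rooted. We compare their
coefficients with mixed volumes of marked order polytopes, apply the
Alexandrov--Fenchel inequality, and control the error by promotion.
Conversely, we show that the unimodality conjecture, even for this class
of posets, implies Stanley's log-concavity inequality for the position of
an element in a linear extension. The conjecture for arbitrary posets
remains open.
\end{abstract}

\noindent{\small\textbf{Keywords:} Eulerian polynomials, descent
statistics, peaks, linear extensions, Neggers--Stanley conjecture,
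unimodality, mixed volumes, promotion}

\tableofcontents

\section{Introduction}

In this paper a \textit{permutation} is a word $\pi=\pi_1\pi_2\cdots\pi_n$
of distinct positive integers. An index $i$ is a \textit{descent} of $\pi$
if $\pi_i>\pi_{i+1}$, a \textit{peak} if $\pi_{i-1}<\pi_i>\pi_{i+1}$, and a
\textit{left peak} if it is a peak after we set $\pi_0=0$. We write
$\des(\pi)$, $\pk(\pi)$, and $\lpk(\pi)$ for the numbers of such indices.
For example, $\pi=615243$ has $\des(\pi)=3$, $\pk(\pi)=2$, and
$\lpk(\pi)=3$.

A \textit{labeled poset} $P$ is a finite set of positive integers with a
partial order $\prec$. It is \textit{naturally labeled} if $p\prec q$
implies $p<q$. Let $\cL(P)$ be the set of its \textit{linear extensions},
the permutations of $P$ in which $p$ precedes $q$ whenever $p\prec q$. For
$\st\in\{\des,\pk,\lpk\}$, put
\[
W_P^{\st}(t)\coloneqq\sum_{\pi\in\cL(P)}t^{\st(\pi)}.
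\]
A polynomial $\sum_k h_kt^k$ with nonnegative coefficients is
\textit{unimodal} if its coefficients weakly increase and then weakly
decrease. It is \textit{log-concave} if $h_k^2\ge h_{k-1}h_{k+1}$ for all
$k$ and its nonzero coefficients are consecutive. Real-rootedness implies
log-concavity, which implies unimodality.

When $P$ is an antichain, the $W_P^{\st}(t)$ are, up to a power of $t$, the
Eulerian, peak, and left peak polynomials. Stembridge \cite{Stembridge1997}
and Petersen \cite{Petersen2007} related these by changes of variable.
Zhuang \cite{Zhuang2017} refined their identities to the joint statistics
$(\pk,\des)$ and $(\lpk,\des)$, and extended the first to every set of
permutations invariant under the modified Foata--Strehl action. On such a
set the descent polynomial is symmetric and unimodal \cite{Branden2008}.
The set $\cL(P)$ usually has no such symmetry, and the shape of
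$W_P^{\des}(t)$ is a long-standing problem.

\begin{itemize}
\item Neggers \cite{Neggers1978} conjectured that $W_P^{\des}(t)$ is
real-rooted for naturally labeled $P$, and Stanley extended the conjecture
to all labelings; see \cite{Brenti1989}. Stembridge \cite{Stembridge1997}
made the same conjecture for $W_P^{\pk}(t)$. Br\"and\'en
\cite{Branden2004} and Stembridge \cite{Stembridge2007} disproved these
conjectures. Whether $W_P^{\des}(t)$ is always unimodal, or even
log-concave, is still open \cite{Brenti1989},
\cite[Question 1]{Branden2015}.

\item Reiner and Welker \cite{ReinerWelker2005} proved unimodality for
naturally labeled graded posets, and Br\"and\'en \cite{BrandenSign}
extended this to sign-graded posets. In these cases $W_P^{\des}(t)$ is
symmetric.

\item Real-rootedness holds for several special families, among them
naturally labeled series-parallel posets \cite{Wagner1992} and generalized
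snake posets \cite{BraunJal2026}. Alexandersson and Jal
\cite{AlexanderssonJal} proved ultra-log-concavity for naturally labeled
posets of width two. By a theorem of Liu and Mao \cite{LiuMao2026},
log-concavity passes to disjoint unions.

\item For naturally labeled $P$, the polynomial $W_P^{\des}(t)$ is the
$h^*$-polynomial of a lattice polytope with the integer decomposition
property. Ferroni \cite{Ferroni2026} recently showed that this property
alone does not force unimodality.
\end{itemize}

We prove the unimodality conjecture for a class of posets with no
restriction on the width or the labeling. Let $C$ be a chain in $P$ and
let $r=|P\setminus C|$. We call $C$ \textit{dominant} if every element of
$P\setminus C$ is incomparable with at least $10^5r^8$ elements of $C$.
Our main result, Theorem \ref{t-main}, states that
\begin{center}
\textit{if $P$ has a dominant chain, then $W_P^{\des}(t)$, $W_P^{\pk}(t)$,
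and $W_P^{\lpk}(t)$ are unimodal.}
\end{center}
Every poset occurs as $P\setminus C$, and every Hasse diagram with at least
one edge has a subdivision to which the theorem applies. The class contains
counterexamples to real-rootedness for all three statistics. We do not
settle the conjecture for posets without a dominant chain.

The proof has three parts. First, inserting a letter into a permutation
raises each of our statistics by $0$ or $1$, and the number of places of
each kind in an interval hardly depends on the letter. This is a local form
of the shuffle-compatibility that underlies the identities above
\cite{GesselZhuang2018}. Second, if we treat these two numbers of places as
lengths, then the elements outside $C$ range over a Minkowski sum of two
polytopes, and the Alexandrov--Fenchel inequality applies as in Stanley's
work \cite{Stanley1981}. Third, this approximation can have large relative
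error in the small coefficients, and unimodality concerns those too. We use
Sch\"utzenberger's promotion \cite{Schutzenberger1972} to bound the error in
each coefficient in terms of that coefficient and its two neighbors, which
turns out to be enough.

The connection also runs in the other direction. We show that unimodality
for posets with a dominant chain implies Stanley's inequality
\cite{Stanley1981}, so any proof of the full conjecture will also prove
that inequality.

The paper is arranged as follows. Section 2 treats the insertion of letters
into permutations. Section 3 contains what we need about mixed volumes. In
Section 4 we prove the main results, and in Section 5 we derive Stanley's
inequality from them and give examples with nonreal zeros.

\section{Permutations and insertions}

Throughout, $\st$ is a fixed one of the statistics $\des$, $\pk$, and
$\lpk$. Inequalities between polynomials are coefficientwise.

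\subsection{Slots and signs}

Let $w=w_1\cdots w_m$ be a nonempty permutation. Set $w_{m+1}=\infty$. Set
$w_0=\infty$ if $\st=\pk$, and $w_0=0$ otherwise. For $0\le j\le m$,
\textit{slot} $j$ of $w$ is the space between $w_j$ and $w_{j+1}$. Its
\textit{sign} $\sigma_j$ is $1$ if $w_j<w_{j+1}$ and $-1$ otherwise. The
signs $\sigma_0$ and $\sigma_m$ do not depend on $w$, and we put
$\sigma_{-1}=\sigma_0$ and $\sigma_{m+1}=\sigma_m$. Then
\begin{equation}
\des(w)=\frac12\sum_{j=0}^{m}(1-\sigma_j).\label{e-des}
\end{equation}
The sign changes alternate between peaks and valleys of the padded word, so
for the other two statistics we have
\begin{equation}
\st(w)=\frac14\sum_{j=0}^{m+1}(1-\sigma_{j-1}\sigma_j)-\kappa,\label{e-pk}
\end{equation}
where $\kappa=1/2$ for $\pk$ and $\kappa=0$ for $\lpk$.

For a letter $p$ not in $w$, let $e_p(j)$ be the change in $\st$ caused by
inserting $p$ into slot $j$. We compare it with the number
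\begin{equation}
e(j)\coloneqq
\begin{cases}
(1+\sigma_j)/2, & \text{if }\st=\des,\\
\bigl(2+\sigma_j(\sigma_{j-1}+\sigma_{j+1})\bigr)/4, & \text{otherwise},
\end{cases}\label{e-profile}
\end{equation}
which lies in $[0,1]$ and does not involve $p$. We call $e$ the
\textit{profile} of $w$. The \textit{distance} between slots $j$ and $j'$
is $|j-j'|$.

\begin{lem}\label{l-insert}
Let $w$ be a nonempty permutation.
\begin{enumerate}
\item[\normalfont(a)] Inserting one letter into $w$ raises $\st$ by $0$ or
$1$.
\item[\normalfont(b)] Suppose that letters are inserted into two sets of
slots, and that each slot of the first set has distance at least $2$ from
each slot of the second. Then the total change in $\st$ is the sum of the
changes caused by the two groups of letters separately.
\item[\normalfont(c)] For every letter $p$ not in $w$ and every interval
$I$ of slots,
\[
\Bigl|\sum_{j\in I}\bigl(e_p(j)-e(j)\bigr)\Bigr|\le1.
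\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $v_j=1$ if $p>w_j$ and $v_j=-1$ otherwise. Inserting $p$ into slot $j$
replaces $\sigma_j$ by the two signs $v_j,-v_{j+1}$, at least one of which
equals $\sigma_j$. So the effect is to insert one sign in the interior of
the sequence $\sigma_{-1},\dots,\sigma_{m+1}$. This raises the number of
negative signs by $0$ or $1$ and the number of sign changes by $0$ or $2$,
which proves (a). Part (b) holds because no term of (\ref{e-des}) or
(\ref{e-pk}) involves two slots at distance $2$ or more.

For (c), it suffices to write $e_p(j)=e(j)+\phi(j+1)-\phi(j)$ with
$|\phi|\le1/2$. For $\des$, equation (\ref{e-des}) gives
\[
e_p(j)=\frac{1-v_j}{2}+\frac{1+v_{j+1}}{2}-\frac{1-\sigma_j}{2}
=e(j)+\frac{v_{j+1}-v_j}{2},
\]
so we take $\phi(j)=v_j/2$. For $\pk$ and $\lpk$, equation (\ref{e-pk})
gives
\[
4e_p(j)=1+v_jv_{j+1}-\sigma_{j-1}v_j+v_{j+1}\sigma_{j+1}
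+\sigma_j(\sigma_{j-1}+\sigma_{j+1}).
\]
If $v_j\ne v_{j+1}$, then the value of $p$ is between $w_j$ and $w_{j+1}$,
and so $\sigma_j=v_j$. Hence $v_jv_{j+1}=1-\sigma_j(v_j-v_{j+1})$ in all
cases. Substituting this yields the required formula with
$\phi(j)=v_j(\sigma_{j-1}+\sigma_j)/4$.
\end{proof}

\subsection{Inserting a word into an interval}

A \textit{placement} of a word $u=u_1\cdots u_s$ in an interval $I$ of
slots is a sequence $j_1\le\cdots\le j_s$ in $I$. It determines a shuffle
of $u$ and $w$ in which $u_i$ is inserted into slot $j_i$. The placement is
\textit{spread} if $j_{i+1}-j_i\ge2$ for all $i$.

\begin{lem}\label{l-word}
Let $I$ be an interval of slots of $w$, and let $u$ be a permutation of
length $s$ with no letter in common with $w$. Let
$\bar e\colon I\to[0,1]$ satisfy
$|\sum_{j\in I'}(e_p(j)-\bar e(j))|\le2$ for every letter $p$ of $u$ and
every interval $I'\subseteq I$. Put $\lambda_1=\sum_{j\in I}\bar e(j)$ and
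$\lambda_0=|I|-\lambda_1$, and suppose that $\lambda_0,\lambda_1\ge M$,
where $M>0$ and $M\ge10s^2$. Let $G(t)$ count the placements of $u$ in $I$
by the resulting increase in $\st$. Then
\[
\Bigl(1-\frac{10s^2}{M}\Bigr)\frac{(\lambda_0+\lambda_1t)^s}{s!}
\le G(t)\le
\Bigl(1+\frac{10s^2}{M}\Bigr)\frac{(\lambda_0+\lambda_1t)^s}{s!}.
\]
\end{lem}

\begin{proof}
Let $V_{s,k}$ be the coefficient of $t^k$ in
$(\lambda_0+\lambda_1t)^s/s!$. By Lemma \ref{l-insert}(a), only
$0\le k\le s$ needs to be considered. For $s\ge1$ we have
\begin{equation}
V_{s-1,k-1}+V_{s-1,k}
=\Bigl(\frac{k}{\lambda_1}+\frac{s-k}{\lambda_0}\Bigr)V_{s,k}
\le\frac{s}{M}V_{s,k}.\label{e-drop}
\end{equation}

We begin with the spread placements. Let each of $d_1,\dots,d_s$ be either
$\bar e$ or one of the functions $e_p$, and put
\[
\sum_kH_kt^k\coloneqq\sum_{(j_1,\dots,j_s)\text{ spread}}\
\prod_{i=1}^s\bigl(1-d_i(j_i)+d_i(j_i)t\bigr).
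\]
We claim that
\begin{equation}
|H_k-V_{s,k}|\le\frac{6s^2}{M}V_{s,k},\label{e-spread}
\end{equation}
and argue by induction on $s$, the case $s=0$ being trivial.

Suppose first that every $d_i$ is $\bar e$. Choose $s$ slots independently,
$k$ of them with distribution $\bar e/\lambda_1$ and the rest with
distribution $(1-\bar e)/\lambda_0$. Then $H_k/V_{s,k}$ is the probability
that no two are within distance $1$. Both distributions give each slot
probability at most $1/M$, so $1-3\binom s2/M\le H_k/V_{s,k}\le1$.

Now change the $d_i$ from $\bar e$ to their prescribed values, one at a
time. When the slots other than $j_i$ are fixed, they form a spread
sequence of length $s-1$, and $j_i$ ranges over an interval. Summed over
that interval, the $i$th factor changes by $(t-1)$ times a number of
absolute value at most $2$. By induction, the spread sums of length $s-1$
have coefficients at most $2V_{s-1,k}$. So $H_k$ changes by at most
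$4(V_{s-1,k-1}+V_{s-1,k})\le4sV_{s,k}/M$. There are at most $s$ changes,
and (\ref{e-spread}) follows.

By Lemma \ref{l-insert}(b), taking $d_i=e_{u_i}$ gives the contribution of
the spread placements to $G(t)$. Consider a placement that is not spread
and raises $\st$ by $k$. It has $j_i-j_{i-1}\le1$ for some $i$. Deleting
$u_i$ leaves a placement of a word of length $s-1$ that raises $\st$ by
$k-1$ or $k$, and given $i$ there are at most two ways to restore $u_i$. By
induction on $s$ in the lemma itself, the number of such placements is at
most
\[
s\cdot2\cdot2\,(V_{s-1,k-1}+V_{s-1,k})\le\frac{4s^2}{M}V_{s,k}.
\]
Adding this to (\ref{e-spread}) completes the proof.
\end{proof}

\section{Mixed volumes}

\subsection{Layouts and marked order polytopes}

We use the following classical facts; see
\cite[Sections 5.1 and 7.3]{Schneider2014}. If $A$ and $B$ are nonempty
compact convex subsets of $\mathbb R^r$, then for $t\ge0$,
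\[
\vol(A+tB)=\sum_{k=0}^r\binom rk V_k(A,B)\,t^k.
\]
The \textit{mixed volumes} $V_k(A,B)$ are nonnegative and continuous in $A$
and $B$, and they are positive when both bodies have interior points. The
\textit{Alexandrov--Fenchel inequality} states that
$V_k^2\ge V_{k-1}V_{k+1}$. For bodies with interior points it gives
$V_j^{k-i}\ge V_i^{k-j}V_k^{j-i}$ whenever $i<j<k$. By continuity this
holds for all $A$ and $B$, so the nonzero $V_k$ are consecutive.

Let $R$ be a poset with $r\ge1$ elements. Suppose that each $p\in R$ is
assigned integers $1\le\alpha_p\le\beta_p\le z$, with
$\alpha_p\le\alpha_q$ and $\beta_p\le\beta_q$ whenever $p\prec q$. A
\textit{layout} is a sequence $(u^1,\dots,u^z)$ of possibly empty words
whose concatenation is a linear extension of $R$, such that
$\alpha_p\le i\le\beta_p$ whenever $p$ is a letter of $u^i$. Define
\[
F(\lambda_1,\dots,\lambda_z)\coloneqq
\sum_{\text{layouts}}\ \prod_{i=1}^z\frac{\lambda_i^{|u^i|}}{|u^i|!}.
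\]
The next lemma is Stanley's argument from \cite{Stanley1981}, applied to
the marked order polytopes of \cite{ABS2011}.

\begin{lem}\label{l-af}
Let $\lambda_{i,0},\lambda_{i,1}\ge0$ for $1\le i\le z$, and write
\[
F(\lambda_{1,0}+\lambda_{1,1}t,\dots,\lambda_{z,0}+\lambda_{z,1}t)
=\sum_kf_kt^k.
\]
Then the nonzero $f_k$ are consecutive, and
$f_k^2\ge(1+2/r)^2f_{k-1}f_{k+1}$ for all $k$.
\end{lem}

\begin{proof}
For $\lambda\in\mathbb R_{\ge0}^z$, put $y_i=\lambda_1+\cdots+\lambda_i$
and
\[
\cO(\lambda)\coloneqq\{\,x\in\mathbb R^R\mid
x_p\le x_q\text{ for }p\prec q,\text{ and }
y_{\alpha_p-1}\le x_p\le y_{\beta_p}\text{ for all }p\,\}.
\]
This polytope contains the point $(y_{\alpha_p-1})_{p\in R}$. Subdivide it
according to the relative order of the coordinates and the intervals
$[y_{i-1},y_i]$ that contain them. Each layout contributes a product of
simplices, and we obtain $\vol\cO(\lambda)=F(\lambda)$.

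Let $\cO_i$ be the polytope belonging to the $i$th unit vector. The
defining inequalities are linear in $(x,\lambda)$, so
$\sum_i\lambda_i\cO_i\subseteq\cO(\lambda)$. Conversely, each
$x\in\cO(\lambda)$ is the sum of the vectors $x^{(i)}$ given by
\[
x^{(i)}_p=\min\{\lambda_i,\max\{0,x_p-y_{i-1}\}\},
\]
and $x^{(i)}\in\lambda_i\cO_i$. Hence
$\cO(\lambda)=\sum_i\lambda_i\cO_i$.

It follows that $f_k=\binom rkV_k(A,B)$, where
$A=\sum_i\lambda_{i,0}\cO_i$ and $B=\sum_i\lambda_{i,1}\cO_i$. For $0<k<r$
we have
\[
\frac{\binom rk^2}{\binom r{k-1}\binom r{k+1}}
=1+\frac{r+1}{k(r-k)}\ge\Bigl(1+\frac2r\Bigr)^2,
\]
so the Alexandrov--Fenchel inequality finishes the proof.
\end{proof}

\subsection{A perturbation lemma}

Log-concavity can be destroyed by an error in one coefficient that is small
compared with a neighboring coefficient. Unimodality survives such errors.

\begin{lem}\label{l-perturb}
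Let $(f_k)$ be as in Lemma \ref{l-af}, and let $\eta=1/(8r)$. Suppose that
$(h_k)_{k\in\mathbb Z}$ is nonnegative and finitely supported, and that
\begin{equation}
(1-\eta)f_k\le h_k\le(1+\eta)f_k+\eta\,(h_{k-1}+h_k+h_{k+1})\label{e-sandwich}
\end{equation}
for all $k$. Then $(h_k)$ is unimodal.
\end{lem}

\begin{proof}
Put $\theta=1+2/r$. If all $f_k$ vanish, then summing (\ref{e-sandwich})
shows that all $h_k$ vanish. Otherwise, let $\nu$ be the least index with
$f_\nu>0$ and $f_{\nu+1}<\theta f_\nu$. On the support of $f$, each ratio
$f_{k+1}/f_k$ is at most $\theta^{-2}$ times the preceding one. Therefore
\[
f_{k+1}\ge\theta f_k\quad\text{for }k<\nu,
\qquad
f_k\ge\theta f_{k+1}\quad\text{for }k>\nu.
\]

We show by induction that $h_k\le h_{k+1}$ for $k<\nu$. This is clear to
the left of the support of $h$. If $k<\nu$ and $h_{k-1}\le h_k$, then
(\ref{e-sandwich}) gives
\[
(1-2\eta)h_k\le(1+\eta)f_k+\eta h_{k+1}
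\le\Bigl(\frac{1+\eta}{\theta(1-\eta)}+\eta\Bigr)h_{k+1}.
\]
The factor on the right is at most $1-2\eta$, because
\[
\frac{1+\eta}{(1-\eta)(1-3\eta)}\le\frac{1+\eta}{1-4\eta}
\le1+10\eta\le\theta.
\]
Thus $h_k\le h_{k+1}$. The same argument from the right gives
$h_k\ge h_{k+1}$ for $k>\nu$. The sequence is then unimodal whichever of
$h_\nu$ and $h_{\nu+1}$ is larger.
\end{proof}

\section{Main results}

\subsection{Windows and zones}

Let $P$ be a labeled poset with a nonempty chain
$C=\{c_1\prec\cdots\prec c_m\}$. Let $c=c_1\cdots c_m$, let
$R=P\setminus C$, and let $r=|R|$. We assume $r\ge1$, since a chain has
only one linear extension. In this section, slots, $e$, and $e_p$ refer to
the permutation $c$ unless we say otherwise. Write
\[
W_P^{\st}(t)=t^{\st(c)}h(t),\qquad h(t)=\sum_{k=0}^rh_kt^k,
\]
which is possible by Lemma \ref{l-insert}(a), and fix the constants
\[
M\coloneqq160r^3,\qquad\delta\coloneqq\frac{10r^2}{M}=\frac1{16r}.
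\]

For $p\in R$, let $a_p$ be the number of elements of $C$ below $p$, and let
$m-b_p$ be the number above $p$. The \textit{window} of $p$ is the interval
of slots $[a_p,b_p]$. Note that $p$ is incomparable with exactly $b_p-a_p$
elements of $C$, and that
\begin{equation}
p\prec q\quad\text{implies}\quad a_p\le a_q\ \text{ and }\ b_p\le b_q.
\label{e-monotone}
\end{equation}
A linear extension of $P$ amounts to a linear extension of $R$ together
with a placement of it in which each letter lies in its window.

Cut the list of slots just before each $a_p$ and just after each $b_p$.
This divides it into at most $2r+1\le3r$ intervals, which we call
\textit{zones}. Each window is a union of consecutive zones. For a zone
$Z$, put
\[
\ell_1(Z)\coloneqq\sum_{j\in Z}e(j),\qquad
\ell_0(Z)\coloneqq|Z|-\ell_1(Z).
\]
We call $Z$ \textit{mixed} if $\ell_0(Z)\ge M$ and $\ell_1(Z)\ge M$. For
$\st=\des$, this says that $Z$ has at least $M$ slots of each sign.

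We can now state our two theorems.

\begin{thm}\label{t-main}
Let $P$ be a labeled poset with a chain $C$, and let $r=|P\setminus C|$.
Suppose that every element of $P\setminus C$ is incomparable with at least
$10^5r^8$ elements of $C$. Then $W_P^{\des}(t)$, $W_P^{\pk}(t)$, and
$W_P^{\lpk}(t)$ are unimodal.
\end{thm}

\begin{thm}\label{t-lc}
Let $P$ be a labeled poset with a chain $C$, and let
$\st\in\{\des,\pk,\lpk\}$. If every zone contained in a window is mixed,
then $W_P^{\st}(t)$ is log-concave.
\end{thm}

Most of the work concerns the zones that are not mixed. For example, no
zone is mixed when $P$ is naturally labeled.

Suppose that $Z$ is not mixed, and choose $i\in\{0,1\}$ with
$\ell_{1-i}(Z)<M$. Let $Z^\circ$ be the set of slots $j\in Z$, other than
the last slot of $Z$, such that $e_p(j)=i$ for every $p\in R$. By Lemma
\ref{l-insert}(a) and (c), each $p$ has $e_p(j)\ne i$ for at most $M$ slots
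of $Z$. Hence $|Z\setminus Z^\circ|\le rM+1$. If $|Z^\circ|\ge M$, we call
$Z$ \textit{pure of type $i$}, and we call the slots of $Z^\circ$
\textit{regular of type $i$}. Regular slots in different zones are never
adjacent.

A slot is \textit{exceptional} if it is neither regular nor in a mixed
zone. Each zone has at most $(r+1)M\le2rM$ exceptional slots, so their
total number is at most
\[
E\coloneqq6r^2M=960r^5.
\]

Finally, give each zone a length
\[
\lambda_Z(t)\coloneqq
\begin{cases}
\ell_0(Z)+\ell_1(Z)\,t, & \text{if $Z$ is mixed},\\
|Z^\circ|\,t^i, & \text{if $Z$ is pure of type $i$},\\
0, & \text{otherwise}.
\end{cases}
\]
Number the zones from left to right, and let $\alpha_p$ and $\beta_p$ be
the numbers of the first and last zones in the window of $p$. By
(\ref{e-monotone}), we are in the setting of Subsection 3.1. Let
$f(t)=\sum_kf_kt^k$ be the result of substituting the lengths
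$\lambda_Z(t)$ into $F$. Our goal is to prove (\ref{e-sandwich}).

\subsection{Arrangements}

We pass from $h(t)$ to $f(t)$ through an intermediate model, in which exact
positions inside mixed zones are forgotten. A \textit{site} is either a
mixed zone or a single slot outside the mixed zones. The sites are ordered
from left to right, and each window is a union of consecutive sites.

An \textit{arrangement} $A$ consists of a linear extension $\omega$ of $R$
and an assignment of a site to each letter, such that the sites weakly
increase along $\omega$ and each letter's site lies in its window. Let
$w_A$ be the permutation obtained from $c$ by inserting those letters whose
sites are single slots. Let $s_Z$ be the number of letters at the mixed
zone $Z$. Define
\[
\wt(A)\coloneqq t^{\st(w_A)-\st(c)}
\prod_{Z\text{ mixed}}\frac{\lambda_Z(t)^{s_Z}}{s_Z!}
\qquad\text{and}\qquad
g(t)=\sum_kg_kt^k\coloneqq\sum_A\wt(A).
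\]

\begin{lem}\label{l-hg}
We have $(1-\delta)g(t)\le h(t)\le(1+2\delta)g(t)$.
\end{lem}

\begin{proof}
Every linear extension of $P$ determines an arrangement. Those that
determine $A$ are obtained from $w_A$ by placing, for each mixed zone $Z$
in turn, the corresponding subword of $\omega$ in $Z$.

When we come to $Z$, no letter has yet been inserted there, so $Z$ is an
interval of slots of the current permutation, with the same signs as in
$c$. Of the signs that enter (\ref{e-profile}) for $j\in Z$, only the two
just outside $Z$ can have changed. So on $Z$ the current profile differs
from $e$ only at the two end slots, and by at most $1/2$ at each. By Lemma
\ref{l-insert}(c), Lemma \ref{l-word} applies with $\bar e=e$, whatever the
earlier placements were.

The linear extensions that determine $A$ therefore contribute to $h(t)$ a
polynomial between $\prod_Z(1-10s_Z^2/M)\wt(A)$ and
$\prod_Z(1+10s_Z^2/M)\wt(A)$. Since $\sum_Z10s_Z^2/M\le\delta$, the first
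product is at least $1-\delta$ and the second is at most
$\exp(\delta)\le1+2\delta$.
\end{proof}

Call a slot \textit{occupied} in $A$ if it is itself the site of some
letter. A letter is \textit{special} if its site is a single slot $j$ and
either $j$ is exceptional or the site of another letter is a slot within
distance $1$ of $j$. So a letter that is not special is either at a mixed
zone, or alone at a regular slot with no occupied neighbor. By Lemma
\ref{l-insert}(b), if $w_A^*$ is obtained from $c$ by inserting only the
special letters, then
\begin{equation}
\st(w_A)=\st(w_A^*)+
\#\{\text{non-special letters at regular slots of type }1\}.\label{e-split}
\end{equation}
Call $A$ \textit{good} if it has no special letter and \textit{bad}
otherwise, and write $g(t)=g^{\mathrm{good}}(t)+g^{\mathrm{bad}}(t)$
accordingly.

\begin{lem}\label{l-good}
We have $(1-\delta)f(t)\le g^{\mathrm{good}}(t)\le f(t)$.
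\end{lem}

\begin{proof}
A good arrangement is given by a layout that uses only mixed and pure
zones, together with a choice, for each pure zone $Z$ receiving $s$
letters, of $s$ slots of $Z^\circ$ at mutual distance at least $2$. Since
$|Z^\circ|\ge M$, the number of such choices is between
$(1-3\binom s2/M)|Z^\circ|^s/s!$ and $|Z^\circ|^s/s!$. By (\ref{e-split}),
each choice contributes the factor $t^{is}$ if $Z$ has type $i$. Now
multiply over the zones and sum over the layouts.
\end{proof}

\subsection{Promotion}

It remains to bound the weight of the bad arrangements. We would like to
move a special letter to one of many free places. Other letters may be in
the way, and moving all of them could change $\st$ by much more than $1$.
Promotion avoids this, since it vacates one place, fills one new place, and
otherwise only changes which letters sit in which places.

\begin{lem}\label{l-bad}
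If $C$ is dominant, then for all $k$,
\[
g^{\mathrm{bad}}_k\le\frac1{10r}\,(g_{k-1}+g_k+g_{k+1}).
\]
\end{lem}

\begin{proof}
Put $N=10^5r^8$, so that $b_p-a_p\ge N$ for all $p\in R$. Call an
arrangement \textit{right-bad} if it has a special letter $p$ at a slot $j$
with $b_p-j\ge N/2$, and \textit{left-bad} if it has one with
$j-a_p\ge N/2$. Every bad arrangement is of at least one of these kinds. We
treat the right-bad ones. The argument for the left-bad ones is the same,
with left and right exchanged and $\prec$ reversed.

\medskip
\textit{Step 1: choosing a letter and a range.}
Let $A$ be right-bad, and fix $p$ and $j$ as above. List, in the order of
$\omega$, the special letters that are $\succeq p$ and whose slots are at
most $b_p$. Let their slots be $j=j_1\le\cdots\le j_d$, and put
$j_{d+1}=b_p+1$. Since $d\le r$, we can fix an $i$ with
$j_{i+1}-j_i\ge N/(2r)$. Let $q$ be the $i$th letter of the list, and let
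$X$ be the set of slots strictly between $j_i$ and $j_{i+1}$. Then:
\begin{enumerate}
\item[(i)] $X$ is a union of sites, and $|X|\ge N/(2r)-1$.
\item[(ii)] The window of every letter $\succeq q$ extends at least to the
right end of $X$.
\item[(iii)] Every special letter $\succ q$ lies to the right of $X$.
\end{enumerate}
Here (i) holds because the slots $j_1,\dots,j_d$ are sites and $b_p$ is the
last slot of a zone, and (ii) follows from (\ref{e-monotone}). For (iii),
a special letter $\succ q$ either comes after $q$ in the list or has a slot
greater than $b_p$.

\medskip
\textit{Step 2: targets.}
A \textit{target} is a new place for a letter, of one of two kinds.
\begin{itemize}
\item A regular slot in $X$ at distance at least $2$ from every occupied
slot. Its weight is $1$ if it has type $0$, and $t$ if it has type $1$.
\item One of the $s_Z+1$ gaps in the word at a mixed zone $Z\subseteq X$.
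Its weight is $\lambda_Z(t)/(s_Z+1)$.
\end{itemize}
Let $T_A(t)$ be the total weight of the targets. It has degree at most $1$
and nonnegative coefficients. Since $\lambda_Z(1)=|Z|$ for mixed $Z$,
\begin{equation}
T_A(1)\ge|X|-E-3r\ge50000r^7-964r^5\ge49000r^7.\label{e-targets}
\end{equation}

\medskip
\textit{Step 3: the move.}
Fix a target and set $q_0=q$. If some letter $\succ q_i$ lies to the left
of the target, let $q_{i+1}$ be the first such letter in $\omega$. This
produces a chain $q_0\prec q_1\prec\cdots\prec q_l$. Move $q_l$ to the
target, move $q_i$ to the place of $q_{i+1}$ for each $i<l$, and delete the
old place of $q_0$. Call the result $A'$.

No letter moves to the left. Each $q_i$ still precedes all letters
$\succ q_i$, by the choice of $q_{i+1}$ when $i<l$ and by the stopping rule
when $i=l$. So the new word is a linear extension of $R$. By (ii), the
moved letters stay in their windows. Thus $A'$ is an arrangement.

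By (iii), none of $q_1,\dots,q_l$ is special in $A$. Each of their old
places, and also the target, is therefore either in a mixed zone or at a
regular slot with no other letter within distance $1$. The contribution of
such a place to the weight does not depend on the letter that fills it. The
special letters of $A$ other than $q$ do not move. Let
$\epsilon(A)\in\{0,1\}$ be the decrease in $\st$ when $q$ is deleted from
$w_A^*$. Lemma \ref{l-insert}(b) gives, as in (\ref{e-split}),
\begin{equation}
\wt(A')=t^{-\epsilon(A)}\,\wt(A)\cdot(\text{weight of the target}).
\label{e-move}
\end{equation}

\medskip
\textit{Step 4: reversing the move.}
We claim that $A$ and the target can be recovered from $A'$, the letter
$q_l$, and the deleted place. For $i\ge1$, the letter $q_{i-1}$ sits in the
old place of $q_i$, and every other letter $\prec q_i$ lies to the left of
that place. So $q_{i-1}$ is the last letter $\prec q_i$ in $A'$, and it lies
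to the right of the deleted place. On the other hand, all letters
$\prec q_0$ lie to the left of the deleted place. We can therefore find
$q_{l-1},q_{l-2},\dots$ in turn and recognize when we have reached $q_0$.
This proves the claim.

There are at most $r$ choices for $q_l$. Because $q$ was special, the
deleted place is at a slot that is exceptional or within distance $1$ of
the slot of another special letter, and that letter has not moved. Given
$A'$, this leaves at most $E+3r$ slots. Counting also the position among
the letters at that slot, there are at most $E+4r$ choices for the deleted
place. So each $A'$ arises from at most $r(E+4r)\le964r^6$ pairs consisting
of a right-bad arrangement and a target.

\medskip
\textit{Step 5: summation.}
Summing (\ref{e-move}) over all such pairs gives
\[
\sum_{A\text{ right-bad}}t^{-\epsilon(A)}\,T_A(t)\,\wt(A)\le964r^6\,g(t).
\]
Add the coefficients of $t^{k-1}$, $t^k$, and $t^{k+1}$ on both sides. The
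factor $t^{-\epsilon(A)}T_A(t)$ involves only $t^{-1}$, $1$, and $t$, so by
(\ref{e-targets}),
\[
49000r^7\sum_{A\text{ right-bad}}[t^k]\wt(A)
\le964r^6\,(g_{k-1}+g_k+g_{k+1}).
\]
The same bound holds for the left-bad arrangements, and
$2\cdot964/49000<1/10$.
\end{proof}

\subsection{Unimodality and log-concavity}

\begin{proof}[Proof of Theorem \ref{t-main}]
Let $\eta=1/(8r)=2\delta$. By Lemmas \ref{l-hg} and \ref{l-good},
\[
h_k\ge(1-\delta)^2f_k\ge(1-\eta)f_k.
\]
By Lemmas \ref{l-hg}, \ref{l-good}, and \ref{l-bad},
\begin{align*}
h_k&\le(1+2\delta)\Bigl(f_k+\frac{g_{k-1}+g_k+g_{k+1}}{10r}\Bigr)\\
&\le(1+\eta)f_k+\frac{1+2\delta}{1-\delta}\cdot
\frac{h_{k-1}+h_k+h_{k+1}}{10r}.
\end{align*}
Since $\delta\le1/16$, we have $(1+2\delta)/(1-\delta)\le6/5$, and
$6/(50r)\le\eta$. Thus (\ref{e-sandwich}) holds, and $h(t)$ is unimodal by
Lemma \ref{l-perturb}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-lc}]
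Every site in a window is now a mixed zone, so arrangements are the same as
layouts and $g(t)=f(t)$. By Lemma \ref{l-hg}, the polynomials $h(t)$ and
$f(t)$ have the same support, which is an interval by Lemma \ref{l-af}. The
same two lemmas give
\[
h_k^2\ge\Bigl(\frac{(1-\delta)(1+2/r)}{1+2\delta}\Bigr)^2h_{k-1}h_{k+1},
\]
and the fraction exceeds $1$ because $\delta=1/(16r)$.
\end{proof}

The next corollary shows that Theorem \ref{t-main} places no restriction on
the topological type of the Hasse diagram, apart from the existence of an
edge.

\begin{cor}\label{c-subdivide}
Let $Q$ be a poset with $n$ elements, and let $C_0$ be a maximal chain of
$Q$ with at least two elements. Subdivide each edge of $C_0$ in the Hasse
diagram by at least $10^5n^8$ new elements, and label the resulting poset
$P$ in any way. Then $W_P^{\des}(t)$, $W_P^{\pk}(t)$, and $W_P^{\lpk}(t)$
are unimodal.
\end{cor}

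\begin{proof}
Let $C$ be the subdivided chain. By maximality, each $p\in Q\setminus C_0$
is incomparable with some $x\in C_0$. It is then also incomparable with the
new elements on an edge of $C_0$ at $x$. Since $|P\setminus C|\le n$, the
chain $C$ is dominant.
\end{proof}

\section{Stanley's inequality}

\subsection{From unimodality to log-concavity}

Let $Q$ be a poset with $r+1$ elements, let $x\in Q$, and let $N_k$ be the
number of linear extensions of $Q$ in which exactly $k$ letters precede
$x$. Stanley \cite{Stanley1981} used the Alexandrov--Fenchel inequality to
prove that
\begin{equation}
N_k^2\ge N_{k-1}N_{k+1}.\label{e-stanley}
\end{equation}
Proofs that avoid convex geometry came only decades later; see
\cite{ChanPak2024,Virtanen2026}. We show that (\ref{e-stanley}) is contained
in the unimodality conjecture.

Fix positive integers $a$ and $b$. For $L\ge1$, form a chain $C$ consisting
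of $aL$ new elements, then $x$, then $bL$ new elements. Let $P_L$ be the
poset generated by the relations of $Q$ and $C$. Label it so that the first
$aL$ letters of $c$ increase, and so that the last $bL$ letters decrease if
$\st=\des$ and alternate up and down otherwise. The remaining labels are
arbitrary. Each element of $Q\setminus\{x\}$ is incomparable with all the
new elements on at least one side of $x$, so $C$ is dominant for large $L$.

\begin{thm}\label{t-limit}
For $\st\in\{\des,\pk,\lpk\}$, we have
\[
\lim_{L\to\infty}\frac{W_{P_L}^{\st}(t)}{L^r\,t^{\st(c)}}
=\sum_{k=0}^rN_k\frac{a^kb^{r-k}}{k!\,(r-k)!}\,t^k.
\]
\end{thm}

\begin{proof}
A linear extension of $Q$ with $k$ letters before $x$ extends to
$\binom{aL+k}{k}\binom{bL+r-k}{r-k}$ linear extensions of $P_L$. Apart from
a bounded number of slots near $x$ and the two ends, the profile of $c$ is
$1$ to the left of $x$ and $0$ to the right. By Lemma \ref{l-insert}(a) and
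(c), the same is true of each $e_p$, with a bounded number of further
exceptions. All but $O(L^{r-1})$ of the extensions avoid these slots and
are spread. By Lemma \ref{l-insert}(b), they have statistic $\st(c)+k$.
\end{proof}

\begin{cor}\label{c-stanley}
Fix $\st\in\{\des,\pk,\lpk\}$. The unimodality of $W_P^{\st}(t)$ for all
labeled posets with a dominant chain implies \textup{(\ref{e-stanley})} for
all $Q$ and $x$.
\end{cor}

\begin{proof}
Put $n_k=N_k/(k!\,(r-k)!)$. A limit of unimodal sequences of fixed length
is unimodal, so by Theorem \ref{t-limit} the sequence $(n_k\rho^k)$ is
unimodal for every rational $\rho=a/b>0$. If $n_k^2<n_{k-1}n_{k+1}$, then
for $\rho$ close to $\sqrt{n_{k-1}/n_{k+1}}$ the $k$th term would be smaller
than both of its neighbors. Hence $n_k^2\ge n_{k-1}n_{k+1}$.

Apply this to the poset obtained by putting a chain of $K$ elements below
all of $Q$ and another above all of $Q$. This shifts the sequence $(N_k)$
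by $K$ and raises $r$ by $2K$, so
\[
N_k^2\ge\frac{(k+K)(r-k+K)}{(k+K+1)(r-k+K+1)}\,N_{k-1}N_{k+1}.
\]
Letting $K\to\infty$ gives (\ref{e-stanley}).
\end{proof}

\subsection{Two remarks: nonreal zeros and the general conjecture}

First, Theorem \ref{t-main} cannot be deduced from real-rootedness. Let $Q$
consist of a chain $p_1\prec p_2\prec p_3\prec p_4$ and an element $x$ with
$p_1\prec x\prec p_4$. Then $(N_0,\dots,N_4)=(0,1,1,1,0)$, and for $a=b=1$
the limit in Theorem \ref{t-limit} is
\[
\frac{t\,(2+3t+2t^2)}{12},
\]
which has two nonreal zeros. By Hurwitz's theorem, $W_{P_L}^{\st}(t)$ has
nonreal zeros for all large $L$. For $\des$ and $\pk$ this gives further
counterexamples to the conjectures of Stanley and Stembridge, first
disproved in \cite{Branden2004,Stembridge2007}. Taking $a\ne b$ gives
examples that are also not symmetric.

Second, the hypothesis of Theorem \ref{t-main} concerns each element outside
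the chain, and it could not be replaced by a bound on $|C|$ in terms of $r$
without proving the whole conjecture. Indeed, putting an arbitrarily long
chain with large increasing labels above a labeled poset does not change
its descent polynomial. What our argument does not handle is the case in
which elements outside the chain often land next to one another, or are
confined to short windows. Even for posets with a dominant chain, we do not
know whether log-concavity holds when some zone is not mixed, since Lemma
\ref{l-bad} does not determine the small coefficients with small relative
error.

\end{document}
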